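\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\tei}{Teichm\"uller}
\newcommand{\qc}{quasiconformal}
\newcommand{\nd}{\mathcal{N}_d}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SV}{\operatorname{SV}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\us}{\underline{s}}

\title[Thurston theory with infinitely many singular values]{Thurston theory and transcendental dynamics:\\ infinitely many singular values escaping on rays}
\author{Claude}
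\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study entire functions whose singular values all escape on rays, and we allow infinitely many singular values. For functions of bounded type and finite order satisfying an area condition, every capture that places the singular set on a non-tangential system of rays is realized by a unique entire function. For compositions of a polynomial and the exponential, this gives the exact number of functions with prescribed potentials and external addresses, which may overlap. Without further hypotheses the theorem is false: we construct a capture of $(e^z-1)/z$ whose singular values escape uniformly on rays and which is not realized.
\end{abstract}

\maketitle
\tableofcontents
\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

This article takes up the problem treated by K.~Bogdanov in \cite{B1,B2,B3,B4,B5}. There the set of marked points is infinite, but the singular set is finite. Here the singular set is only required to be compact. The proofs do not depend on those articles, apart from the description of dynamic rays in \cite{B2}.

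\section{Introduction}

The \emph{escaping set} $I(g)$ of a transcendental entire function $g$ consists of the points whose orbits tend to $\infty$. Let $\SV(g)$ be the closure of the set of finite critical and asymptotic values, and let $\mathcal B$ be the class of functions for which it is bounded. For $g\in\mathcal B$ of finite order, $I(g)$ is organized in dynamic rays \cite{RRRS}. One may ask whether the singular values can be put at prescribed places on these rays by varying $g$ in its \emph{parameter space}. This is the set of entire functions $\varphi\circ g\circ\psi^{-1}$ with $\varphi,\psi$ \qc.

For the exponential family the answer is given in \cite{FRS,FS}. The series \cite{B1,B2,B3,B4} treats
$$\nd=\{p\circ\exp:\ p\text{ is a monic polynomial of degree }d\}$$
by a version of Thurston's iteration \cite{DH}. Its final result \cite[Theorem~1.1]{B4} realizes all admissible potentials and non-overlapping external addresses. In \cite{B5} the method is extended to functions with finitely many singular values and an asymptotic area property, for fast escape and a sparse post-singular set. For finite post-singular sets, see \cite{HSS} and the recent general criterion \cite{vS}. In all these results the parameter space is finite-dimensional. We work with the following class, whose definition is modelled on the area property of \cite{B5}.

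\begin{defn}[Class $\mathcal A$]\label{defn:A}
A function $f_0\in\mathcal B$ of finite order belongs to $\mathcal A$ if there are $\delta\in(0,1)$ and a finite, possibly empty, set $E$ of isolated points of $\SV(f_0)$ such that for every neighborhood $W$ of $E$
$$\operatorname{area}\{z:\ |z|\le r,\ |f_0(z)|\le|z|^2,\ f_0(z)\notin W\}=O(r^{2-\delta}).$$
\end{defn}

The class $\mathcal A$ contains every $\nd$ (take $E=\{p(0)\}$) and the cosine family. It also contains $\sinh z/z$, which has infinitely many singular values, and $\sinh z+\sinh\sqrt2z$, which has uncountably many.

A \emph{capture} of $f_0$ is a map $f=c\circ f_0$, where $c$ is a \qc\ homeomorphism of $\C$ equal to the identity near $\infty$. We put $\SV(f)=c(\SV(f_0))$.

\begin{defn}[Spider]\label{defn:spider}
A \emph{spider} of $f$ is a non-empty closed set $P\subset\C$ such that
\begin{enumerate}
\item $f(P)\subset P$, and $f^n\to\infty$ uniformly on $P$;
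\item every component of $P$ is unbounded, and $\C\setminus P$ is connected.
\end{enumerate}
It is \emph{non-tangential} if there is $\kappa>0$ such that $|f(z)|\ge\exp(|z|^\kappa)$ for all large $z$ with $\dist(z,P)\le\kappa|z|$.
\end{defn}

The model case is a closed invariant union of ray tails, called \emph{legs}. There may be uncountably many legs. They may be periodic, and a leg may carry any number of singular values.

\begin{thm}[Realization Theorem]\label{thm:main}
Let $f$ be a capture of $f_0\in\mathcal A$, and let $P\supset\SV(f)$ be a non-tangential spider of $f$. Then there are an entire function $g$ and \qc\ maps $\varphi,\psi$ such that
$$\varphi\circ f=g\circ\psi\quad\text{on }\C,\qquad\varphi=\psi\quad\text{on }P.$$
The pair $(g,\varphi|_P)$ is unique up to an affine change of coordinate.
\end{thm}

We say that $g$ \emph{realizes} $f$. The maps $\varphi,\psi$ are automatically isotopic relative to $P$, so this is a Thurston equivalence.

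To prescribe the escape of the singular values, take a non-tangential spider $\Gamma$ of $f_0$ itself. Choose $c$ equal to the identity on $f_0(\Gamma)$, with $c(\SV(f_0))\subset\Gamma$. Then $g$ lies in the parameter space of $f_0$, and $\varphi$ conjugates $f_0|_\Gamma$ to $g$. So the singular value of $g$ corresponding to $v\in\SV(f_0)$ escapes exactly as $c(v)$ does under $f_0$. For the two examples above, one admissible choice is $\Gamma=[a,\infty)$ with $a$ large.

In $\nd$ this leads to an exact count. Write $F(t)=e^{dt}-1$, and let $\us^{(n)}$ be the $n$-th shift of an address $\us$. The remaining notation is recalled in Subsection~\ref{subsec:rays}.

\begin{thm}[Classification Theorem]\label{thm:count}
Let $(\us_i,T_i)$, $1\le i\le m$, be distinct pairs, where $\us_i$ is an exponentially bounded address and $T_i>t_{\us_i}$. Assume that
\begin{equation}\label{eq:unblocked}
\us_j^{(n)}=\us_i\ \text{ with }n\ge1\quad\Longrightarrow\quad F^n(T_j)>T_i.
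\end{equation}
Let $b_1,\dots,b_m\in\C$ be distinct. Then every parameter space contains equally many functions of the following two kinds:
\begin{enumerate}
\item functions in $\nd$ with exactly $m$ singular values $v_1,\dots,v_m$, where $v_1$ is the asymptotic value and $v_i$ escapes on a ray with address $\us_i$ and potential $T_i$;
\item functions in $\nd$ with singular values $b_1,\dots,b_m$, where $b_1$ is the asymptotic value.
\end{enumerate}
In particular, the parameter space of any $f_0\in\nd$ with $m$ singular values contains a function of the first kind. For $m=d$ there are exactly $d^{d-1}$ such functions in $\nd$.
\end{thm}

\begin{remark}
Condition \eqref{eq:unblocked} holds for all non-overlapping addresses, so the existence statement of \cite[Theorem~1.1]{B4} is a special case. It also allows overlapping and equal addresses. The count shows that the uniqueness statement there has to be understood for a fixed capture. Already for $d=m=2$, two functions in one parameter space share the same addresses and potentials.
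\end{remark}

One would like Theorem~\ref{thm:main} to hold for every capture in the class $\mathcal B$ whose singular values escape uniformly on rays. This is false, even for an elementary function of order one.

\begin{thm}[An obstructed capture]\label{thm:counter}
There is a capture $f$ of $(e^z-1)/z$ with the following properties. Every singular value of $f$ lies on a ray tail, and $f^n\to\infty$ uniformly on $\SV(f)$. There is no entire function $g$ with $\varphi\circ f=g\circ\psi$ for \qc\ maps $\varphi,\psi$ isotopic relative to the post-singular set of $f$.
\end{thm}

In this example both the area condition and non-tangentiality fail. We do not know whether either one alone can be omitted from Theorem~\ref{thm:main}. In particular, slowly escaping singular values are not covered. Also, \cite{B5} does not require an invariant spider, so its results are not contained in ours.

As in \cite{B5}, the proof of Theorem~\ref{thm:main} plays a slowly growing bound for the dilatation in a large disk against the small area of the points that return to that disk. We do not follow individual marked points. Instead we bound the dilatation by a function on the plane, and redistribute it using extremal length (Proposition~\ref{prp:invariant}). A rigidity statement for sequences of entire functions (Proposition~\ref{prp:rigid}) then takes the place of strict contraction.

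\section{Prerequisites}

We write $\D_r(a)$ for the disk of radius $r$ about $a$, and $\D_r=\D_r(0)$.

\subsection{Quasiconformal maps}

Let $K_\varphi(z)$ be the dilatation of $\varphi$ at $z$. Inequalities for $K_\varphi$ are meant almost everywhere. We use the following standard facts; see \cite{AIM,GL}.
\begin{itemize}
\item The $K$-\qc\ maps of $\C$ fixing two given points form a compact, uniformly quasisymmetric family.
\item A bound $K_\varphi\le w$ by a bounded measurable function passes to locally uniform limits \cite{St}.
\item A $K$-\qc\ self-map of $\D$ is a hyperbolic quasi-isometry. If it is the identity on $\partial\D$, it moves points by a bounded distance. The constants depend only on $K$.
\item A homeomorphism of $\C$ that is the identity on a closed set, and is $K$-\qc\ on its complement, is $K$-\qc\ (Rickman's lemma).
\end{itemize}

\begin{lmm}[Conformal core]\label{lmm:core}
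There is an absolute constant $A_0$ with the following property. Every $K$-\qc\ map of $\C$ can be changed inside $\D_{2r}(v)$, keeping its value at $v$, to a $(2K)^{A_0}$-\qc\ map that is conformal on $\D_r(v)$.
\end{lmm}
\begin{proof}
After composing with a Riemann map, we deal with a self-map of $\D$ fixing $0$. It is a composition of at most $\log_2(2K)$ such maps of dilatation at most $2$. The boundary values of the factors are uniformly quasisymmetric. So each factor can be replaced by a map of uniformly bounded dilatation that has the same boundary values and is the identity on $\D_{1/2}$. Compose the replacements.
\end{proof}

\subsection{Escaping set of functions in $\nd$}\label{subsec:rays}

An \emph{external address} is an integer sequence $\us=(s_0s_1\dots)$. It is \emph{exponentially bounded} if $s_n/F^n(t)\to0$ for some $t>0$, and $t_{\us}$ is the infimum of such $t$. A point \emph{escapes on a ray} of $g\in\nd$, with address $\us$ and potential $T>t_{\us}$, if it is the initial point of a curve $\mathcal R:[T,\infty)\to\C$ with
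\begin{equation}\label{eq:ray}
g^n(\mathcal R(t))=F^n(t)+2\pi is_n/d+o(1)\qquad(n+t\to\infty).
\end{equation}
Suppose that no singular value of $g$ escapes. By \cite[Theorem~2.12]{B2}, there are pairwise disjoint injective curves $\mathcal R_{\us}:(t_{\us},\infty)\to I(g)$, one for each exponentially bounded address. They satisfy $g\circ\mathcal R_{\us}=\mathcal R_{\us^{(1)}}\circ F$, and \eqref{eq:ray} holds on each $[T,\infty)$.

\subsection{Setup of Thurston iteration}

Until the end of Section~\ref{sec:rigid}, $f=c\circ f_0$ and $P$ are as in Theorem~\ref{thm:main}. Let $K_0$ be the maximal dilatation of $c$. The domain $\Omega=\C\setminus P$ is simply connected.

A \qc\ map is \emph{normalized} if it fixes two chosen points of $P$. For normalized $\varphi$, let $\hat\varphi$ be the normalized map for which
$$g_\varphi=\varphi\circ f\circ\hat\varphi^{-1}$$
is entire. By compactness and this uniqueness, $\hat\varphi$ depends continuously on $\varphi$ when the dilatation stays bounded. Write $\varphi\sim\varphi'$ if $\varphi=\varphi'$ on $P$.

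\begin{lmm}[Pull-back]\label{lmm:pullback}
If $\varphi\sim\varphi'$, then $\hat\varphi\sim\hat\varphi'$ and $g_\varphi=g_{\varphi'}$.
\end{lmm}
\begin{proof}
Let $\xi=\varphi^{-1}\circ\varphi'$, let $\pi:\D\to\Omega$ be a Riemann map, and put $\xi_*=\pi^{-1}\circ\xi\circ\pi$. If $\pi$ has a finite radial limit at $x\in\partial\D$, then by Lindel\"of's theorem it has the same limit at $\xi_*(x)$.

Suppose that $\xi_*$ moves a boundary point. Choose $x,y$ near that point with different finite radial limits. The geodesics from $x$ to $\xi_*(x)$ and from $y$ to $\xi_*(y)$ cross. Their images close up to two Jordan curves that meet exactly once, and transversally. This is impossible. So $\xi_*=\id$ on $\partial\D$, and $\xi$ moves points of $\Omega$ by a bounded hyperbolic distance.

Each component $G$ of $f^{-1}(\Omega)$ is mapped \qc ly onto $\Omega$. Put $\hat\xi=(f|_G)^{-1}\circ\xi\circ f$ on $G$, and $\hat\xi=\id$ on $f^{-1}(P)$. Bounded displacement gives $|\hat\xi(z)-z|\le C\dist(z,f^{-1}(P))$. Hence $\hat\xi$ is a homeomorphism, and it is \qc\ by Rickman's lemma. Finally, $\varphi'\circ f=g_\varphi\circ\hat\varphi\circ\hat\xi$.
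\end{proof}

Since $\xi_*=\id$ on $\partial\D$, equivalent maps are isotopic relative to $P$ \cite{EM}. By the lemma, Thurston's map $\sigma[\varphi]=[\hat\varphi]$ is well defined on equivalence classes. Its fixed points are the realizations of $f$.

\subsection{Weights}

A \emph{weight} is a bounded Borel function $w\ge1$ on $\C$. Let $Q\subset P$ be finite, and let $\gamma$ be an essential, non-peripheral simple closed curve in $\C\setminus Q$. Define
$$\EL_w(\gamma)=\sup_\varrho\ L_\varrho(\gamma)^2\Big/\int\varrho^2/w .$$
Here $\varrho\ge0$ runs over square-integrable Borel metrics, and $L_\varrho(\gamma)$ is the infimum of the lengths of curves homotopic to $\gamma$ in $\C\setminus Q$. For $w=1$ this is the usual extremal length $\EL$. We write $w\preceq\tilde w$ if $\EL_w(\gamma)\le\EL_{\tilde w}(\gamma)$ for all $Q$ and $\gamma$.

The next lemma is a weighted form of Kerckhoff's formula \cite{Ke}; compare also \cite{KPT}. The extremal problem in its proof is classical, see \cite{Re}.

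\begin{lmm}[Change of weight]\label{lmm:weight}
If $K_\varphi\le w$ and $w\preceq\tilde w$, then there is $\psi\sim\varphi$ with $K_\psi\le\tilde w$.
\end{lmm}
\begin{proof}
Pulling back metrics by $\varphi$ gives, as usual,
\begin{equation}\label{eq:el}
\EL(\varphi(\gamma))\le\EL_w(\gamma)\le\EL_{\tilde w}(\gamma).
\end{equation}
It suffices to find, for each finite $Q\subset P$ with $|Q|\ge3$, a map equal to $\varphi$ on $Q$ with dilatation at most $\tilde w$. Then we let $Q$ increase to a dense subset of $P$ and pass to a limit.

Let $t\ge1$ be minimal such that some $\psi$ isotopic to $\varphi$ relative to $Q$ has $K_\psi\le t\tilde w$. Suppose that $t>1$. Put $k=(t\tilde w-1)/(t\tilde w+1)$, and let $\mu$ be the Beltrami coefficient of $\psi$. The open convex set $\mathcal M=\{\nu:\|\nu/k\|_\infty<1\}$ has $\mu$ in its closure. By minimality, it misses the fiber through $\mu$ of the projection to the \tei\ space of $\C\setminus Q$.

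This projection is a submersion. So $\mathcal M$ also misses the affine tangent space of the fiber at $\mu$. Indeed, otherwise a curve $\mu+s\lambda+O(s^2)$ in the fiber would enter $\mathcal M$. The real functionals vanishing on tangent vectors to the fiber are
$$\lambda\mapsto\Re\int\lambda\Phi,\qquad\Phi=(q\circ\psi)(\partial\psi)^2,$$
where $q$ is an integrable holomorphic quadratic differential on $\C\setminus\psi(Q)$. By the Hahn--Banach theorem, $\mu=k\overline\Phi/|\Phi|$ for some $q\ne0$. Thus $K_\psi=t\tilde w$, and $\psi^{-1}$ contracts most in the horizontal direction of $q$.

Choose Jenkins--Strebel differentials $q_i\to q$, each with a single cylinder \cite{Ma,HM}. Let $h_i$ be the height of the cylinder and $\psi(\gamma_i)$ its core, so that $\EL(\varphi(\gamma_i))=\|q_i\|/h_i^2$. Let $D_i$ be the squared derivative of $\psi^{-1}$ in the horizontal direction of $q_i$, divided by its Jacobian. Integrate $\varrho$-lengths over the preimages of the closed trajectories, and apply the Cauchy--Schwarz inequality. This gives
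$$\EL_{t\tilde w}(\gamma_i)\le h_i^{-2}\int(t\tilde w\circ\psi^{-1})\,D_i\,|q_i|.$$
The factor $(t\tilde w\circ\psi^{-1})D_i$ is bounded and tends to $1$ almost everywhere. Hence $t\EL_{\tilde w}(\gamma_i)\le(1+o(1))\EL(\varphi(\gamma_i))$, which contradicts \eqref{eq:el}.
\end{proof}

\section{Invariant subset}

We start with two ways of changing a weight. The first spreads out a large weight carried by a thin set.

\begin{lmm}[Averaging]\label{lmm:average}
Let $s\ge0$ be smooth, with $s=0$ on $P$ and $|\nabla s|\le1/2$. Then $w\preceq\tilde w$, where
$$\tilde w(z)=\frac{(1+|\nabla s(z)|)^2}{1-|\nabla s(z)|}\cdot\frac1\pi\int_{\D}w(z+\omega s(z))\,dA(\omega).$$
\end{lmm}
\begin{proof}
For $\omega\in\D$, the map $\xi_\omega(z)=z+\omega s(z)$ is a diffeomorphism isotopic to the identity relative to $P$. Its derivative has norm at most $1+|\nabla s|$ and determinant at least $1-|\nabla s|$. Let $\mathbb E$ denote the mean over $\omega$. Given $\varrho$, put $\tilde\varrho=(1+|\nabla s|)\,\mathbb E(\varrho\circ\xi_\omega)$. Then $L_{\tilde\varrho}\ge L_\varrho$. By the Cauchy--Schwarz inequality,
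$$\tilde\varrho^2/\tilde w\le(1-|\nabla s|)\,\mathbb E\big((\varrho^2/w)\circ\xi_\omega\big).$$
Integration gives $\int\tilde\varrho^2/\tilde w\le\int\varrho^2/w$.
\end{proof}

The second erases the weight on a set that can be cheaply separated from $P$. Write $\mathcal D(h)=\int|\nabla h|^2$.

\begin{lmm}[Detour]\label{lmm:detour}
Let $h:\C\to[0,1]$ be smooth and compactly supported, with $h=0$ on $P$. Suppose that $w\le m$ on $\{0<h<1\}$, where $m\geq1$. Put $\tilde w=w$ on $\{h=0\}$, and $\tilde w=m(1+\mathcal D(h))^2$ on $\{h>0\}$. Then $w\preceq\tilde w$.
\end{lmm}
\begin{proof}
Given $\varrho$, put $I=\int\varrho|\nabla h|$ and $\tilde\varrho=\varrho\mathbf 1_{\{h<1\}}+I|\nabla h|$. By the Cauchy--Schwarz inequality,
$$\int_{\{h>0\}}\tilde\varrho^2\le(1+\mathcal D(h))^2\int_{\{0<h<1\}}\varrho^2.$$
So $\int\tilde\varrho^2/\tilde w\le\int\varrho^2/w$. It remains to show that $L_{\tilde\varrho}\ge L_\varrho$.

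By the co-area formula, there is a regular value $t\in(0,1/2)$ such that $\{h=t\}$ has $\varrho$-length at most $2I$. The outermost curves of this level set bound disks that cover $\{h=1\}$. These disks lie in $\Omega$, since $\Omega$ is simply connected. In particular, none of them contains an essential curve.

Take any curve in the class of $\gamma$. Consider its finitely many crossings of these disks that meet $\{h=1\}$. Each has $\tilde\varrho$-length at least $2(1-t)I\ge I$. Each can be replaced by a boundary arc of its disk of $\varrho$-length at most $I$. The new curve is homotopic to the old one, and its $\varrho$-length is at most the $\tilde\varrho$-length of the old one.
\end{proof}

Put $\alpha=\delta/4$. For $R>1$ and $M\geq2$, let $\mathcal W_R(M)$ be the set of weights such that
$$w\le M\ \text{ on }\C,\qquad w(z)\le1+(R/|z|)^\alpha\ \text{ for }|z|\ge2R.$$
For $t=1,2,3$ define
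$$U_t=\{z:\dist(z,P)\le t\kappa(1+|z|)/4\}.$$
Then $|f(z)|\ge\exp(|z|^\kappa)$ for large $z\in U_3$. In this section, constants do not depend on $R$ or $M$.

\begin{lmm}[One step]\label{lmm:step}
There is $A>1$ such that the following holds for all large $R$ and all $M\geq 2$ with $M^A\le R^\alpha$. If $K_\varphi\le w\in\mathcal W_R(M)$, then there is $\psi\sim\hat\varphi$ with $K_\psi\le\tilde w\in\mathcal W_R(M^A)$, where
$$\tilde w(z)\le2\ \text{ for }|z|\ge R,\qquad\tilde w\le K_0\,w\circ f\ \text{ on }U_1.$$
\end{lmm}
\begin{proof}
We first remove the dilatation over $E$. Let $W=\bigcup_{v\in E}\D_{2r}(v)$ and $W'=\bigcup_{v\in E}\D_r(v)$. Choose $r$ so that the closed disks are disjoint and contain no other singular values. The set $U_1\cap f_0^{-1}(\overline W)$ is compact, and it shrinks to a finite set as $r\to0$. So we may fix $r$ such that only finitely many components of $f_0^{-1}(W)$ meet $U_1$, all of them bounded. Let $V$ be the union of the other components.

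Apply Lemma~\ref{lmm:core} to $\Phi=\varphi\circ c$ in each disk of $W$, and call the result $\Phi'$. On each disk, $\Phi^{-1}\circ\Phi'$ is isotopic to the identity relative to the boundary and the center. It therefore lifts under $f_0$ to a \qc\ self-map of $V$ that is the identity on $\partial V$. Extend the lift by the identity to a map $\xi$ of $\C$. Then $\hat\varphi\circ\xi\sim\hat\varphi$, and the dilatation of $\hat\varphi\circ\xi$ is at most the following weight $w'$:
\begin{itemize}
\item $w'=1$ on $V\cap f_0^{-1}(W')$, and $w'=(2K_0M)^{A_0}$ on the rest of $V$;
\item $w'=(K_c\circ f_0)(w\circ f)$ outside $V$.
\end{itemize}
Choose $A$ so that $5w'\le M^A$ for every $M\geq2$.

Let $Y=\{z:|f_0(z)|\le|z|^2,\ f_0(z)\notin W'\}$. If $z\notin Y$ and $|z|\ge R/2$, then either $w'(z)=1$ or $|f_0(z)|>|z|^2\ge2R$. In both cases,
\begin{equation}\label{eq:offY}
w'(z)\le1+(R/|z|^2)^\alpha\le1+(2/|z|)^\alpha.
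\end{equation}

Now we average. Fix a smooth function $0\le s\le|z|^{1-\alpha}$ that vanishes on $U_1$, equals $|z|^{1-\alpha}$ for large $z\notin U_2$, and satisfies $|\nabla s|\le\min(1/2,C|z|^{-\alpha})$. Let $\tilde w$ be obtained from $w'$ by Lemma~\ref{lmm:average}. Then $\tilde w\le M^A$ everywhere, and $\tilde w=w'$ on $U_1$.

Let $|z|\ge R$. If $z\in U_2$, then $\overline{\D}_{s(z)}(z)\subset U_3$, so this disk misses $Y$. If $z\notin U_2$, then by Definition~\ref{defn:A} the proportion of this disk occupied by $Y$ is $O(|z|^{-2\alpha})$. Since $M^A\le|z|^\alpha$, \eqref{eq:offY} gives in both cases
$$\tilde w(z)\le1+C|z|^{-\alpha}\le1+(R/|z|)^\alpha\le 2.$$
Lemma~\ref{lmm:weight} provides $\psi$.
\end{proof}

\begin{prp}[Invariant subset]\label{prp:invariant}
Let $R$ be large, and let $M=\exp\sqrt{\log R}$. Let $\mathcal C$ be the set of classes containing a map whose dilatation is bounded by a weight in $\mathcal W_R(M)$. Then $\sigma^N(\mathcal C)\subset\mathcal C$ for some $N\ge1$. In particular, the classes $\sigma^n[\id]$ have uniformly \qc\ representatives.
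\end{prp}
\begin{proof}
Let $N$ be minimal such that every $a\in P$ satisfies $|f^j(a)|\ge2R$ for some $j<N$. Escape on $P$ is uniform, and $\log|f(a)|/\log|a|\to\infty$ as $a\to\infty$ in $P$. Hence
$$N=o(\log\log R).$$
So $M^{A^N}\le R^\alpha$, and Lemma~\ref{lmm:step} can be applied $N$ times. Starting with $K_\varphi\le w_0\in\mathcal W_R(M)$, we obtain weights $w_1,\dots,w_N$, where $w_j$ bounds the dilatation of a representative of $\sigma^j[\varphi]$.

We construct a function that equals $1$ on $P$ and is positive only where $w_N$ is small. Let $u_0$ be radial, equal to $0$ on $\D_R$ and to $1$ outside $\D_{2R}$, and linear in $|z|$ in between. Fix a Lipschitz function $\chi:\C\to[0,1]$ that equals $1$ on $P$, vanishes outside $U_1$, and satisfies $|\nabla\chi|\le C/(1+|z|)$. Put
$$u_{j+1}=\max\big(u_0,\ \min(\chi,\,u_j\circ f)\big).$$
By induction, $u_j(a)=1$ if $a\in P$ and $|f^i(a)|\ge2R$ for some $i\le j$. Lemma~\ref{lmm:step} gives, also by induction, that $w_{j+1}\le2K_0^{j}$ on $\{u_j>0\}$. Thus $u=u_{N-1}$ equals $1$ on $P$ and outside $\D_{2R}$, and
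\begin{equation}\label{eq:small}
w_N\le2K_0^N\quad\text{on }\{u>0\}.
\end{equation}

Next we estimate $\mathcal D(u)$. The preimages in $U_1$ of a point of $\D_{2R}$ have modulus at most $(\log2R)^{1/\kappa}$. Since $f_0$ has finite order, Jensen's formula bounds their number by $(\log R)^C$. The gradient of $u_j$ vanishes outside $\D_{2R}$, so a change of variables yields
$$\mathcal D(u_{j+1})\le C\log R+K_0(\log R)^C\,\mathcal D(u_j).$$
Therefore $\mathcal D(u)\le(\log R)^{C'N}=M^{o(1)}$.

Let $h$ be a sufficiently fine mollification of $\max(0,\min(1,2-3u))$. Then $h=0$ on $\{u=1\}$, $h=1$ on $\{u=0\}$, and $\mathcal D(h)\le9\mathcal D(u)$. Apply Lemma~\ref{lmm:detour} to $w_N$ with $m=2K_0^N$. By \eqref{eq:small}, the new weight is at most $2K_0^N(1+\mathcal D(h))^2\le M$ everywhere. It equals $w_N$ outside $\D_{2R}$, so it belongs to $\mathcal W_R(M)$. By Lemma~\ref{lmm:weight}, $\sigma^N[\varphi]\in\mathcal C$.
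\end{proof}

\section{Rigidity and realization}\label{sec:rigid}

A \emph{chain} is a sequence $(\varphi_j)_{j\ge0}$ of normalized, uniformly \qc\ maps such that $\hat\varphi_{j+1}\sim\varphi_j$ for all $j$.

The next proposition is proved by blowing up an invariant line field at a density point. This method goes back to \cite{Ly,McM}; for functions in $\mathcal B$ see \cite{R,RvS}. For a single function with finitely many singular values, all escaping, the absence of invariant line fields is proved in \cite{CW}.

\begin{prp}[Rigidity of chains]\label{prp:rigid}
If $(\varphi_j)$ and $(\varphi_j')$ are chains, then $\varphi_0\sim\varphi'_0$.
\end{prp}
\begin{proof}
Put $g_j=g_{\varphi_{j+1}}$, $g'_j=g_{\varphi'_{j+1}}$, $P_j=\varphi_j(P)$ and $\Omega_j=\C\setminus P_j$. Then $g_j(P_j)\cup\SV(g_j)\subset P_{j+1}$. Write $G_j=g_{j-1}\circ\dots\circ g_0$.

By Lemma~\ref{lmm:pullback}, $\varphi_n'\circ\varphi_n^{-1}$ lifts successively through $g_{n-1},\dots,g_0$ and $g'_{n-1},\dots,g'_0$, without increase of dilatation. Letting $n\to\infty$ along a subsequence, we obtain normalized, uniformly \qc\ maps $H_j$ such that
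$$g_j'\circ H_j=H_{j+1}\circ g_j,\qquad H_j=\varphi'_j\circ\varphi_j^{-1}\ \text{ on }P_j.$$
Their Beltrami coefficients satisfy $\nu_j=g_j^*\nu_{j+1}$. It suffices to show that $\nu_0=0$. Suppose not. Choose a Lebesgue point $z$ of $\nu_0$ with $\nu_0(z)\ne0$ that is not a critical point of any $G_j$. Put $z_j=G_j(z)$.

\smallskip\noindent\emph{Step 1: uniform geometry.}
The $g_j$ lie in a compact family. By quasisymmetry and H\"older continuity, there are $r_1>1$ and $\kappa_1\in(0,1)$, independent of $j$, such that:
\begin{itemize}
\item $\SV(g_j)\cup\{g_j(0)\}\subset\D_{r_1}$;
\item every circle $|x|=r\ge r_1$ meets $P_j$;
\item $|g_j(x)|\ge|x|^2$ on $V_j=\{x:|x|\ge r_1,\ \dist(x,P_j)\le\kappa_1|x|\}$.
\end{itemize}
We use logarithmic coordinates \cite{EL}. If $g_j(e^\zeta)=e^\omega$ with $\Re\omega>\log r_1$, there is a univalent map $\Lambda$ on $\{\Re>\log r_1\}$ with $\Lambda(\omega)=\zeta$ and $g_j\circ\exp\circ\Lambda=\exp$. Its image is disjoint from its own translate by $2\pi i$. In particular, no circle about $0$ lies in $V_j$. By Koebe's theorem,
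\begin{equation}\label{eq:koebe}
|\Lambda'(\omega)|\le C/\Re\omega\qquad\text{for large }\Re\omega.
\end{equation}
If $e^\zeta$ is large and $\dist(e^\zeta,P_j)\le\kappa_1|e^\zeta|/4$, the image of $\Lambda$ contains a disk of fixed radius about $\zeta$. Then also $|\Lambda'(\omega)|\ge1/(C\Re\omega)$.

\smallskip\noindent\emph{Step 2: large charts near $z$.}
We claim that there are indices $j_k$, disks $B_k=\D_{L_k}(\omega_k)$ with $\Re\omega_k\ge2L_k\to\infty$, and univalent maps $\beta_k:B_k\to\C$ such that
\begin{equation}\label{eq:charts}
G_{j_k}\circ\beta_k=\exp,\qquad\frac1{L_k^2}\int_{\D_{L_k/2}(\omega_k)}|\nu_0\circ\beta_k-\nu_0(z)|\to0.
\end{equation}

Choose $n_0$ such that $|g_{j+n_0-1}\circ\dots\circ g_j|>r_1+1$ on $P_j$ for all $j$. By equicontinuity, there is $\eta\in(0,\kappa_1/4)$ such that this composition has modulus greater than $r_1$ at every $x\in\overline\D_{r_1}$ with $\dist(x,P_j)\le\eta(1+r_1)$. Call $j$ \emph{good} if $\dist(z_j,P_j)\ge\eta(1+|z_j|)$.

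Suppose first that only finitely many $j$ are good. Then the orbit eventually enters the sets $V_j$ and stays in them, so $z_j\to\infty$. Let $e^{\zeta_j}=z_j$, and let $B_j$ be the disk of radius $\frac12\Re\zeta_j$ about $\zeta_j$. By \eqref{eq:koebe}, for large $j$ the branch $\Lambda$ maps $B_{j+1}$ into $\D_C(\zeta_j)\subset B_j$, and contracts at least by a factor $2$. Composing these branches gives univalent maps $\beta_j$ on $B_j$ whose images shrink to $z=\beta_j(\zeta_j)$. Koebe's theorem and the choice of $z$ give \eqref{eq:charts}.

Now suppose that infinitely many $j$ are good. Then $z_j\in\Omega_j$ for all $j$. Fix a large $r$. For each good $j$ there is a point $b$ with
$$|b|\ge r,\qquad\dist(b,P_j)=\eta|b|,$$
whose hyperbolic distance from $z_j$ in $\Omega_j$ is bounded in terms of $r$. If $|z_j|\ge r$, we reach $b$ by moving along the circle through $z_j$. If $|z_j|<r$, we first move to a point of modulus $r$ outside $V_j$. Both this point and $z_j$ lie in $\varphi_j(X)$ for a fixed compact set $X\subset\Omega$, so their distance is bounded.

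Let $\Delta=\D_{\eta|b|/2}(b)\subset\Omega_j\cap V_j$, and let $e^\omega=g_j(b)$, so that $\Re\omega\ge2\log r$. By Step~1, for a fixed small $\epsilon>0$, the map $\exp\circ\Lambda$ sends $B=\D_{\epsilon\Re\omega}(\omega)$ univalently onto a subset of $\Delta$ of comparable size. For large $r$, the set $\exp(B)$ contains a circle about $0$, and hence meets $P_{j+1}$.

Thus $g_j^{-1}(P_{j+1})$ has a point in $\Omega_j$ at bounded distance from $z_j$. The derivative of $g_j$ at $z_j$, in the hyperbolic metrics of $\Omega_j$ and $\Omega_{j+1}$, is always at least $1$. At good times it is therefore bounded away from $1$. So the inverse branch of $G_j$ on $\Omega_j$ that sends $z_j$ to $z$ has hyperbolic derivative tending to $0$ at $z_j$.

Compose this branch with $\exp\circ\Lambda$ to get a map $\beta$ on $B$ with $G_{j+1}\circ\beta=\exp$. By Koebe's theorem, for fixed $r$ and good $j\to\infty$, the images of the half-size disk shrink to $z$. They occupy a definite proportion of disks centered at $z$, so the mean in \eqref{eq:charts} tends to $0$. A diagonal choice with $r\to\infty$ proves the claim.

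\smallskip\noindent\emph{Step 3: contradiction.}
We have $\exp^*\nu_{j_k}=\beta_k^*\nu_0$. By \eqref{eq:charts}, the disk $\D_{L_k/2}(\omega_k)$ contains an axis-parallel square of side $2\pi$ on which the mean of $|\nu_0\circ\beta_k-\nu_0(z)|$ tends to $0$. On this square, $\arg\beta_k'$ oscillates by $O(1/L_k)$. Pass to a subsequence and use periodicity. We find $x_k\to\infty$ and $\lambda\ne0$ such that $\exp^*\nu_{j_k}\to\lambda$ in mean on the cylinders $\{|\Re\zeta-x_k|<\pi\}/2\pi i\mathbb Z$.

Choose $\zeta_k$ with $\Re\zeta_k=x_k$ and $e^{\zeta_k}\in P_{j_k}$. Write $g_{j_k}(e^{\zeta_k})=e^{\omega'_k}$, and let $\Lambda_k$ be the corresponding branch. By Step~1, a subsequence of the maps
$$\zeta\mapsto\Lambda_k(\omega'_k+\zeta\Re\omega'_k)-\zeta_k$$
converges to a univalent map $\Lambda_\infty$ on $\{\Re\zeta>-1\}$. Its image is disjoint from its translate by $2\pi i$.

The pull-back of $\exp^*\nu_{j_k}$ by $\Lambda_k$ is $\exp^*\nu_{j_k+1}$, which is $2\pi i$-periodic. So near $0$, the function $\lambda\overline{\Lambda_\infty'}/\Lambda_\infty'$ is a limit in measure of functions with periods $2\pi i/\Re\omega_k'\to0$. Hence the harmonic function $\arg\Lambda_\infty'$ depends only on $\Re\zeta$. It follows that $\Lambda_\infty'(\zeta)=Ce^{it\zeta}$ for some $t\in\R$. If $t\ne0$, then $\Lambda_\infty$ is not injective. If $t=0$, its image is a half-plane, which meets its translate. Both cases are impossible.
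\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prp:invariant}, the classes $\sigma^n[\id]$ have uniformly \qc\ representatives $\psi_n$. Choose $n_k\to\infty$ such that $\psi_{n_k-j}$ converges to a map $\varphi_j$ for every $j\ge0$. Then $(\varphi_j)$ is a chain, and so is $(\varphi_{j+1})$. By Proposition~\ref{prp:rigid}, $\varphi_1\sim\varphi_0\sim\hat\varphi_1$. Hence $g_{\varphi_1}$ realizes $f$.

After normalization, every realization gives a constant chain. Uniqueness follows from Proposition~\ref{prp:rigid} and Lemma~\ref{lmm:pullback}.
\end{proof}

\section{Potentials and external addresses}

In this section we prove Theorem~\ref{thm:count}. The singular value of $f_*(z)=e^{dz}-10$ is attracted to a fixed point. Using the rays of $f_*$, put
$$a_i=\mathcal R_{\us_i}(T_i),\qquad\Gamma=\bigcup_{i}\bigcup_{n\ge0}f_*^n\big(\mathcal R_{\us_i}[T_i,\infty)\big).$$
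This is a locally finite union of disjoint legs, and $\Im z=o(\Re z)$ as $z\to\infty$ in $\Gamma$. So $\Gamma$ is a non-tangential spider. Condition \eqref{eq:unblocked} says that $a_i\notin f_*(\Gamma)$.

By Riemann's existence theorem, the number of functions of the second kind in a parameter space does not depend on the $b_i$. We take all $b_i$ close to $-10$. Then the set $\mathcal H$ of these functions lies in a small neighborhood of $f_*$. Fix a \qc\ map $c$ that is the identity on $f_*(\Gamma)$ and near $\infty$, with $c(b_i)=a_i$.

For $g$ in a bounded subset of $\nd\cong\C^d$, the inverse branches
$$L^g_k(w)=(\log w+2\pi ik)/d+o(1),\qquad k\in\mathbb Z,$$
are strong contractions on a right half-plane. So for large $z\in\Gamma$ with address $\us$, the limit
$$\theta_g(z)=\lim_{n\to\infty}L^g_{s_0}\circ\dots\circ L^g_{s_{n-1}}(f_*^n(z))=z+o(1)$$
exists. It conjugates $f_*$ to $g$, and the contraction shows that it is the only conjugacy with these asymptotics. It is injective and holomorphic in $g$. By S{\l}odkowski's theorem \cite{Sl}, it extends to a \qc\ map of $\C$.

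For $g$ near $f_*$, finitely many further pull-backs extend the motion to all of $\Gamma$, and we may add the $b_i$ as stationary points. Thus for $h\in\mathcal H$ we get a \qc\ map $\theta_h$, isotopic to the identity relative to $\{b_i\}$, such that
$$f_h=\theta_h^{-1}\circ h\circ\theta_h$$
equals $f_*$ on $\Gamma$. The map $c\circ f_h$ has the spider $\Gamma$. It is conjugate by $\theta_h$ to a capture of $h$ with a non-tangential spider, so Theorem~\ref{thm:main} applies to it.

\begin{lmm}[Labelled lifts]\label{lmm:label}
Let $g\in\nd$ have singular values $v_1,\dots,v_m$, where $v_1$ is the asymptotic value. Let $\vartheta$ be \qc, equal to $\theta_g$ on $\Gamma$ near $\infty$, with $\vartheta(b_i)=v_i$. Then there is exactly one $h\in\mathcal H$ such that $\vartheta\circ f_h=g\circ\hat\vartheta$ for a \qc\ map $\hat\vartheta$ equal to $\theta_g$ on $\Gamma$ near $\infty$.
\end{lmm}
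\begin{proof}
Write $g=p\circ\exp$ and uniformize $\vartheta^{-1}\circ p$. This shows that $\vartheta^{-1}\circ g$ becomes a function $h\in\mathcal H$ after a \qc\ change of variable. The function $h$ is unique up to precomposition with a translation in $2\pi i\mathbb Z/d$. By lifting the isotopy from the identity to $\theta_h$, we may use $f_h$ in place of $h$.

Over the far parts of the legs, the lift $\hat\vartheta$ shifts the labels $k$ of the inverse branches by an integer. This integer is the same for all legs, because $\theta_g$ preserves their vertical order. Translating the variable of $h$ by $2\pi i/d$ changes it by one. So exactly one choice makes it zero, and this is the required condition on $\hat\vartheta$.
\end{proof}

\begin{lmm}[Extension along the legs]\label{lmm:extend}
If $g$ is of the first kind, there is a \qc\ map $\Theta$ that conjugates $f_*|_\Gamma$ to $g$, equals $\theta_g$ on $\Gamma$ near $\infty$, and satisfies $\Theta(a_i)=v_i$.
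\end{lmm}
\begin{proof}
Consider the curves \eqref{eq:ray} starting at the $v_i$, and their forward images. We claim that no strict forward image contains a singular value. Otherwise, choose such a value $v_i$ with $T_i$ maximal. By \eqref{eq:unblocked}, two of our curves with different addresses pass through $v_i$. Their parts beyond $v_i$ have the same high iterates, by \eqref{eq:ray} and the contraction of the $L_k^g$. By maximality, the strict forward images of these parts contain no singular values. Unique path lifting from $v_i$ makes the two parts coincide, a contradiction.

Unique path lifting now shows that curves with different addresses are disjoint, and that curves with equal addresses agree where both are defined. So $\theta_g$ extends to an injective conjugacy on $\Gamma$ with $\theta_g(a_i)=v_i$.

For large $n$, some \qc\ map $\vartheta$ equals $\theta_g$ on $f_*^n(\Gamma)$. Suppose that this holds for some $n\ge1$. The complement of $f_*^n(\Gamma)$ is connected, and its image contains all $v_i$. So we can change $\vartheta$ on a compact part of this complement to achieve $\vartheta(b_i)=v_i$. By unique lifting along the legs, the map $\hat\vartheta$ of Lemma~\ref{lmm:label} equals $\theta_g$ on $f_*^{n-1}(\Gamma)$. Descending induction gives $\Theta$.
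\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $g$ be of the first kind, and apply Lemma~\ref{lmm:label} to $\Theta\circ c$. We obtain $h\in\mathcal H$ with $\Theta\circ c\circ f_h=g\circ\psi$. Lifting along the legs gives $\psi=\Theta$ on $\Gamma$. So $g$ realizes $c\circ f_h$, and it lies in the parameter space of $h$. By Lemma~\ref{lmm:pullback}, $h$ does not depend on the choice of $\Theta$.

The map $g\mapsto h$ is injective. Indeed, by Theorem~\ref{thm:main}, two functions with the same $h$ are conjugate by an affine map matching their maps $\Theta|_\Gamma$. Both of these are $z+o(1)$, so the affine map is the identity.

For surjectivity, let $h\in\mathcal H$, and let $g$ realize the capture $c'\circ h$ that is conjugate to $c\circ f_h$. Thus $\varphi\circ c'\circ h=g\circ\psi$, with $\varphi=\psi$ on $\Gamma'=\theta_h(\Gamma)$. After an affine conjugation, $g\in\nd$ and $\psi(z+2\pi i)=\psi(z)+2\pi i$. Quasisymmetry gives $|\psi(z)|\asymp|z|$ for large $z$. For a continuous branch $\ell(w)$ of $\log(\varphi(w)/w)$ near $\infty$, the functional equation gives
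\begin{equation}\label{eq:asym}
d\,(\psi(z)-z)=\ell(h(z))+o(1)\qquad(z\to\infty\text{ in }\Gamma').
\end{equation}

The function $\Re\ell$ is bounded on $\Gamma'$ near $\infty$. The set $\varphi(\Gamma')$ escapes uniformly under $g$, so its far part lies in the right half-plane. Hence $\Im\ell$ is bounded along any one leg. By quasisymmetry, the oscillation of $\ell$ on $\Gamma'\cap\partial\D_r$ tends to $0$ as $r\to\infty$. So $\ell$ is bounded on all of $\Gamma'$ near $\infty$.

By \eqref{eq:asym}, $\psi(z)=z+O(1)$ on $\Gamma'$. Therefore $\ell\to2\pi ik$ on $\Gamma'$, for a single integer $k$. Conjugating by a translation in $2\pi i\mathbb Z/d$, we get $\psi(z)=z+o(1)$ on $\Gamma'$. So $g$ is of the first kind, and it corresponds to $h$.

Finally, let $m=d$. There are $d^{d-2}$ monic centered polynomials of degree $d\geq2$ with given distinct critical values $b_2,\dots,b_d$ \cite[Chapter~5]{LZ}. Each has $d$ translates with $p(0)=b_1$. This gives $d^{d-1}$ functions. The case $d=1$ is immediate.
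\end{proof}

\section{An obstructed capture}

Let $f_0(z)=(e^z-1)/z$. In the left half-plane, $f_0$ is close to the univalent map $-1/z$, and its critical values lie densely along a curve through $0$. We use this to make the capture contract hyperbolic lengths, which an entire function cannot do.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Step 1: the singular set.}
The only finite asymptotic value of $f_0$ is $0$. At a critical point, $f_0(z)=e^z=1/(1-z)$. So the reciprocals of the critical values are the solutions $Z\neq1$ of $Z=e^{Z-1}$. They form a sequence $(Z_j)_{j\in\mathbb Z}$ with $\Re Z_j=O(\log|j|)$ and $Z_{j+1}-Z_j\to2\pi i$ as $|j|\to\infty$.

Choose a real Lipschitz function $l(y)=O(\log|y|)$ with $l(\Im Z_j)=\Re Z_j$ for large $|j|$. Near $0$ put
$$\tau(w)=\frac{i}{1/w-l(\Im(1/w))},\qquad\tau(0)=0.$$
Extend $\tau$ to a \qc\ map of $\C$ that sends all of $\SV(f_0)$ into $\R$. The images of the critical values near $0$ are the points $1/\Im Z_j$.

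\smallskip\noindent\emph{Step 2: the capture.}
Fix a large $a_0>0$, and put $a_n=f_0^n(a_0)$. Let $\beta_n$ be the inverse branch with
$$f_0^n(\beta_n(\omega))=a_ne^\omega,\qquad\beta_n(0)=a_0.$$
It is real on the real axis and univalent for $|\omega|<\frac12\log a_n$. So it is asymptotically affine on bounded sets. Also $\beta_{n+1}'(0)/\beta_n'(0)\sim1/a_n$.

Put $\Psi(\zeta)=i+(\zeta-i)|\zeta-i|^{-1/2}$. Near $u=-1$, the \qc\ map $u\mapsto\log\Psi(-i/u)$ sends the real axis to the line $\Im\omega=\pi/2$, and preserves the upper side. Extend it to a \qc\ map $\gamma$ of $\C$ such that $|\Im\gamma|\le\pi/2$ on $\R$, and such that $\gamma=\id$ outside an annulus $\{2/A<|u|<A/2\}$.

Let $X_n$ be the part of $a_{n-1}\tau(\SV(f_0))$ in this annulus. The points of $\gamma(X_n)$ are at least $a_{n-1}^{-C}$ apart, which is much more than $a_n^{-1/2}$. For large $\Re z$, we have $\arg f_0(z)=\Im z-\arg z+o(1)$. So we can move each point of $\gamma(X_n)$ by $O(a_n^{-1/2})$ to a point $\omega$ such that $z=a_ne^\omega$ satisfies
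\begin{equation}\label{eq:land}
\Re z\ge\sqrt{a_n},\qquad f_0(z)\in(0,\infty).
\end{equation}
Making these moves in small disjoint disks, we obtain uniformly \qc\ maps $\gamma_n=\gamma+O(a_n^{-1/2})$.

For large $n$, define
$$c_1(w)=\beta_n(\gamma_n(a_{n-1}w))\qquad\text{for }1/A\le|a_{n-1}w|\le A.$$
The gaps between consecutive annuli have logarithmic widths asymptotic to $\log a_n$, both in the source and in the image. So $c_1$ extends to a \qc\ map of $\C$ with $c_1(0)=a_0$. We may require it to send the remaining points of $\tau(\SV(f_0))$ into $(a_0-1,a_0+1)$. Let $c$ be a \qc\ map that equals $c_1\circ\tau$ near $\SV(f_0)$ and is the identity outside $\D_{2a_0}$. Put $f=c\circ f_0$.

Every singular value $v$ of $f$ is either real and close to $a_0$, or comes from some $X_n$. In the second case, $f^j(v)=a_j+O(1)$ for $j<n$, and $f^n(v)$ satisfies \eqref{eq:land}. For $j>n$, the point $f^j(v)$ is real and at least $a_{j-1}$. So the singular set escapes uniformly. The post-singular set $P_f$ is closed and countable, and it lies in the right half-plane.

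The real singular values lie on the ray tail $[a_0-1,\infty)$. For the others, lift $[f^{n+1}(v),\infty)$ along the orbit. The first lift is an almost horizontal curve running to the right. The further lifts run to the right at bounded distance from the real axis. This gives a ray tail through $v$.

\smallskip\noindent\emph{Step 3: a necessary condition.}
For a path $\alpha$ in $\Omega=\C\setminus P_f$, let $\ell(\alpha)$ be the length of the hyperbolic geodesic homotopic to $\alpha$ with fixed endpoints. Suppose that $\varphi\circ f=g\circ\psi$ as in the theorem. Let $\ell'(\alpha)$ be the corresponding length of $\varphi(\alpha)$ in $\varphi(\Omega)$.

Since $P_f$ is countable, $\Omega$ has no ideal boundary. So suitable lifts of $\varphi$ and $\psi$ to the universal cover agree on the circle, and are a bounded distance apart. Also, $g$ expands the hyperbolic metric of $\varphi(\Omega)$. Hence $\ell'(\alpha)\le\ell'(f(\alpha))+C$ whenever $f(\alpha)\subset\Omega$. Since the lift of $\varphi$ is a quasi-isometry, there is a constant $C$ such that
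\begin{equation}\label{eq:necessary}
\ell(\alpha)\le C\big(\ell(f^k(\alpha))+k+1\big)\qquad\text{whenever }f^k(\alpha)\subset\Omega.
\end{equation}

\smallskip\noindent\emph{Step 4: the condition fails.}
Let $\zeta$ be near $i$, with $\Re\zeta\le-a_n^{-1/2}$. Then $a_n\tau(f_0(a_n\zeta))=-i/\zeta+O(a_n^{-1/2})$. By H\"older continuity, for some $\epsilon>0$,
\begin{equation}\label{eq:virtual}
f^{n+2}(a_n\zeta)=a_{n+1}\big(\Psi(\zeta)+O(a_n^{-\epsilon})\big).
\end{equation}
Moreover, every point of $i\R$ near $i$ is within $O(a_{n-1}^{-\epsilon})$ of $P_f/a_n$. Both errors are smaller than any power of $r=e^{-n^2}$.

Let $\alpha$ be $a_n$ times the horizontal segment $[i-r^2,\,i-r]$. Suppose that $r^2\le t=|\zeta-i|\le r$. Then $P_f/a_n$ has two points within $O(t)$ of $\zeta$ whose distance is comparable to $t$. So the hyperbolic density of $\Omega/a_n$ at $\zeta$ is at least $c_0/t$, for an absolute constant $c_0>0$. Consequently,
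$$\ell(\alpha)\ge c_0\log(1/r)=c_0n^2.$$

Fix $p\ge1$ and apply \eqref{eq:virtual} $p$ times. This uses $k\le p(n+p+1)$ iterates of $f$. The path $f^k(\alpha)/a_{n+p}$ stays within $o(r^2)$ of the segment $[i-r^{2/2^p},\,i-r^{1/2^p}]$. It lies in the left half-plane, which is contained in $\Omega$. Using the hyperbolic metric of that half-plane, we get
$$\ell(f^k(\alpha))\le2^{-p}n^2+O(1).$$
Choose $p$ with $C2^{-p}<c_0$ and let $n\to\infty$. This contradicts \eqref{eq:necessary}.
\end{proof}

\end{document}
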